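\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\hA}{\hat A}
\newcommand{\hT}{\hat T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\textbf{Exponential spacings in the sequential loss of allelic diversity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\paragraph{\bf Abstract.}
Start a neutral population of size $N$ with $N$ different alleles and count those that survive. Achaz, Lambert and Schertzer proved that in the Moran model this extinction process is a pure death process, namely the block counting process of Kingman's coalescent. We extend their theorem to $\Lambda$-Fleming--Viot processes. The right death rate at $k$ alleles is the mean speed $\gamma_k$ at which the coalescent loses blocks. For every $\Lambda$ that comes down from infinity, we bound the distance between the Laplace functionals of the extinction process and of this death process. The bound has an absolute constant, is uniform over all test functions, and vanishes in the Moran case. For arbitrary $\Lambda$ and $N\to\infty$, we find exactly the range of $k$ in which the times between extinctions are asymptotically independent and exponential with rate $\gamma_k$.

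\section{Introduction}

In a neutral population without mutation, genetic drift removes alleles until a single one is left. This note is about the times at which the losses occur. The population has constant size $N$ and reproduces as a $\Lambda$-Fleming--Viot process \cite{DK}, so that its genealogy is the $\Lambda$-coalescent \cite{P,Sag}. All alleles are different at time $0$. We write $\hA^N_t$ for the number still present at time $t$, and $A^N_t$ for the number of blocks of the coalescent at time $t$.

The variables $\hA^N_t$ and $A^N_t$ have the same law for each $t$. Achaz, Lambert and Schertzer \cite{ALS} discovered that when reproduction is binary, the two \emph{processes} have the same law. The times between extinctions are then independent and exponential. They also observed that the identity can fail in the presence of multiple mergers. Indeed $A^\infty$ then skips values, whereas under a regular variation assumption Labb\'e \cite{L} proved that $\hA^\infty$ does not.

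Beyond the binary case, the law of each single extinction time is that of a coalescence time (H\'enard \cite{H}). Blancas, Gonz\'alez Casanova, Hummel and Palau \cite{BGHP} used H\'enard's fixation lines to obtain fixation times and the order of extinction for finitely many types. These results do not give the law of the time between two extinctions. We ask the following.
\begin{itemize}
\item[(1)] For which $\Lambda$ do $\hA^N$ and $A^N$ have the same law?
\item[(2)] When they do not, is $\hA^\infty$ still close to a pure death process?
\item[(3)] In a finite population, for which $\Lambda$, and up to how many alleles, is this approximation valid?
\end{itemize}
For Question (1), as soon as $N\ge4$ the identity characterizes the binary case (Proposition \ref{prop:rigid}).

Question (2) has a positive answer whenever the coalescent comes down from infinity, with no regularity assumption. The death rate is the mean speed $\gamma_k$ of $A^\infty$ at state $k$, which equals its jump rate in the binary case. Theorem \ref{teo:main} gives an explicit error, proportional to the mass of $\Lambda$ away from $0$.

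Theorem \ref{teo:finite} answers Question (3) by a necessary and sufficient condition. Coming down from infinity is not required, and the Bolthausen--Sznitman case is included.

The proofs rest on one idea: the Laplace functional of the death process is almost harmonic for the joint motion of the fixation lines.

Sections \ref{sec:binary} and \ref{sec:general} contain the statements, and the later sections contain the proofs. We write $[n]=\{1,\dots,n\}$. The letters $c,C$ denote positive absolute constants that may change from line to line, and the constants implied by $O(\cdot)$ are absolute as well.

\section{The binary case}\label{sec:binary}

\subsection{The model}
Throughout, $\Lambda$ is a nonzero finite measure on $[0,1)$. As in \cite{H,L}, we exclude an atom at $1$, which would replace the whole population at once. Put
\[\beta=\Lambda((0,1)),\]
so that the binary (Moran) case is $\beta=0$. In the population of size $N$, each set of $l\ge2$ individuals takes part in an event at rate $\int p^{l-2}(1-p)^{N-l}\Lambda(dp)$. All participants then receive the allele of one of them, chosen uniformly.

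The block counting process $A^N$ starts at $N$ and jumps from $n$ to $j\in[n-1]$ at rate
\[q_{n,j}=\binom n{j-1}\int p^{n-j-1}(1-p)^{j-1}\Lambda(dp).\]
Its jump rate, its mean speed, and the rate at which it skips values are
\[\lambda_n=\sum_{j<n}q_{n,j},\qquad \gamma_n=\sum_{j<n}(n-j)q_{n,j},\qquad \omega_n=\gamma_n-\lambda_n .\]

\subsection{Block counting and extinction processes}
For $k\ge2$ define the extinction times and their \emph{spacings} by
\[\hT^{N,k}=\inf\{t\ge0:\hA^N_t<k\},\qquad S^N_k=\hT^{N,k}-\hT^{N,k+1}.\]
Thus $S^N_k$ is the time during which exactly $k$ alleles are present.

\begin{teo}[Achaz, Lambert and Schertzer {\cite[Theorem 2.1]{ALS}}]\label{teo:als}
If $\beta=0$, then $\hA^N$ and $A^N$ have the same law. Equivalently, $S^N_2,\dots,S^N_N$ are independent and exponential with rates $\gamma_2,\dots,\gamma_N$.
\end{teo}

We will not use this theorem, which is the case $\beta=0$ of Proposition \ref{prop:finite} below. Its converse is elementary.

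\begin{prop}\label{prop:rigid}
If $\hA^N$ and $A^N$ have the same law for some integer $N\ge4$, then $\beta=0$.
\end{prop}

\begin{proof}
Suppose $\beta>0$. With positive probability the first jump of $\hA^N$ leaves two alleles, with $N-1$ carriers and one carrier. In this configuration the rare allele is lost at rate $\gamma_N/N$ and the other at rate $q_{N,1}/N$. Equality in law would force $\gamma_N+q_{N,1}=N\lambda_2$. But $p^{N-2}\ge1-(N-2)(1-p)$, so
\begin{align*}
\gamma_N+q_{N,1}&=\int\Big(\sum_{i=0}^{N-2}(N-1-i)(1-p)^i+p^{N-2}\Big)\Lambda(dp)\\
&\ge\int\big(N+(N-3)(1-p)^2\big)\Lambda(dp)>N\lambda_2 .\qedhere
\end{align*}
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Infinite population}
By Schweinsberg's criterion \cite{Sch}, the coalescent comes down from infinity (CDI) if and only if $\sum_n1/\gamma_n<\infty$. In that case, in the coupling of Section \ref{sec:LD}, the times $\hT^{N,k}$ increase to finite limits $\hT^k$. We put $S_k=\hT^k-\hT^{k+1}$.

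\begin{teo}\label{teo:main}
There is an absolute constant $C$ such that for every $\Lambda$ in the CDI class, every $k\ge2$ and all $\theta_k,\theta_{k+1},\ldots\ge0$,
\begin{equation}\label{eq:main}
\bigg|\,\E\exp\Big(-\sum_{j\ge k}\theta_jS_j\Big)-\prod_{j\ge k}\frac{\gamma_j}{\gamma_j+\theta_j}\,\bigg|\ \le\ C\beta\sum_{j\ge k}\frac1{\gamma_j}.
\end{equation}
\end{teo}

\begin{cor}\label{cor:main}
Let $\Lambda$ be in the CDI class.
\begin{enumerate}
\item As $k\to\infty$, the sequence $(\gamma_kS_{k+i})_{i\ge0}$ converges in the sense of finite-dimensional distributions to a sequence of independent standard exponential variables.
\item Almost surely, $S_k>0$ for all $k\ge2$.
\end{enumerate}
\end{cor}

Both results are proved in Section \ref{sec:proof1}.

\begin{rmk}
Part (2) is a by-product. It is the statement conjectured by Labb\'e \cite{L}, and the hypothesis under which \cite[Theorem 3.5]{ALS} describes the haplotype block process. It was proved in \cite{L} under regular variation with index in $(1,2]$; see also \cite{CMV} for the Wright--Fisher diffusion. It is also implicit in the formula for the order of extinction in \cite[Proposition 1]{BGHP}, which is stated with strict inequalities. We use none of these results.
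\end{rmk}

\begin{rmk}
As an inequality valid for all $\Lambda$, \eqref{eq:main} is sharp up to the value of $C$. Take $\Lambda=\delta_0+\beta\delta_p$ with $\beta\le1$, so that the right side is of order $\beta/k$. With probability at least $c\beta/k$, a non-binary event occurs before $\hT^{k+1}$. On this event $S_k\to0$ in probability as $p\to1$. Take $\theta_j=0$ for $j>k$, and let $p\to1$ and then $\theta_k\to\infty$. The lower limit of the left side is at least $c\beta/k$.
\end{rmk}

\subsection{Finite population}
We now drop the CDI assumption.

\begin{teo}\label{teo:finite}
Let $\Lambda$ be any nonzero finite measure on $[0,1)$, and let $K=K_N\le N$ be integers tending to infinity. The following are equivalent.
\begin{itemize}
\item[(i)] For every $r\ge1$ and every sequence $k=k_N\to\infty$ with $k+r-1\le K$, the vector $\gamma_k(S^N_k,\dots,S^N_{k+r-1})$ converges in law to $r$ independent standard exponential variables.
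\item[(ii)] Both of the following hold:
\begin{equation}\label{eq:crit}
\lim_{N\to\infty}\frac{\omega_K/K}{\gamma_N/N}=0,\qquad\qquad \sum_{n\ge2}\frac{\Lambda([1-1/n,1))}{\gamma_n}<\infty .
\end{equation}
\end{itemize}
\end{teo}

This theorem is proved in Section \ref{sec:proof2}.

\begin{rmk}
The series in \eqref{eq:crit} converges in the CDI class. It also converges if $\int|\log(1-p)|\Lambda(dp)<\infty$, the condition used in \cite{KSW} to study the last merger. The admissible range is $K\le N$ if $\Lambda(\{0\})>0$. For the Beta$(2-\alpha,\alpha)$ measure, it is $K=o(N)$ if $1<\alpha<2$, it is $\log K=o(\log N)$ if $\alpha=1$, and it is empty if $\alpha<1$.
\end{rmk}

\section{The Look Down (LD) construction}\label{sec:LD}

An \emph{event} is a pair $(p,J)$ with $p\in[0,1)$ and $J\subset\N$. Let $P_p$ be the law of the set containing each integer independently with probability $p$, and let
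\[\mu=\int_{(0,1)}p^{-2}\Lambda(dp)\,\delta_p\otimes P_p+\Lambda(\{0\})\sum_{i<j}\delta_{(0,\{i,j\})}.\]
Events arrive according to a Poisson measure with intensity $dt\otimes\mu$. Initially the levels $1,2,\dots$ carry i.i.d.\ uniform alleles. At an event, copies of the allele at level $\min J$ are inserted at the other levels of $J$, and the existing particles are pushed up in order. By \cite{DK}, the allele counts on the first $N$ levels evolve as in the population of size $N$; see also \cite[Section 4]{ALS}. So we let $\hA^n_t$ be the number of alleles on the first $n$ levels.

At an event we have $\hA^n_t=\hA^{b(n)}_{t-}$, where
\[b(n)=n-(|J\cap[n]|-1)_+ .\]
Note that $\mu(b(n)=j)=q_{n,j}$ for $j<n$. Reading the events backwards shows that $\hA^n_t$ has the law of $A^n_t$. Hence
\[G_n(k):=\E S^n_k\]
is the mean time that $A^n$ spends at $k$. It is at most $1/\lambda_k$, and it is $0$ for $n<k$.

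\medskip

{\bf Fixation lines.} Following \cite{PW,L,H}, let $L^k_t=\inf\{n:\hA^n_t=k\}$, so that $\hT^{N,k}$ is the first time at which $L^k>N$. At an event, a line at level $j$ moves to
\[F(j)=\min\{n:b(n)=j\}=:j+\Delta_j ,\]
which is finite $\mu$-a.e. We have $\{F(j)>n\}=\{b(n)<j\}$ and $\mu(\Delta_j\ge1)=\lambda_j$. For $2\le j<n$, the equality $F(j)=n$ means that $b(n)=j$ and $n\notin J$. By exchangeability of $J\cap[n]$,
\begin{equation}\label{eq:exch}
\int_{F(j)=n}R\,d\mu=\frac{j-1}n\int_{b(n)=j}R\,d\mu
\end{equation}
for every bounded function $R$ of $(b(i))_{i\ge n}$. For $R=1$ these are the rates computed in \cite{H}.

\medskip

{\bf Estimates on the rates.} For $n\ge2$ put
\[h_n=\frac n{\gamma_n},\qquad \rho_n=\frac{\lambda_{n+1}}{\gamma_{n+1}}\in[1/n,1],\qquad \Phi(n)=\sum_{i=2}^{n-1}\frac1{\gamma_i}.\]
The use of $\Phi$ as a clock goes back to \cite{Sch,BBL}. Regularity properties like (a) and (b) below can be found in \cite{DiK}.

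\begin{lem}\label{lem:rates}
Let $n\ge2$.
\begin{itemize}
\item[(a)] The sequences $\lambda_n,\gamma_n,\omega_n$ are nondecreasing, and $\lambda_n/\binom n2$ and $\gamma_n/\binom n2$ are nonincreasing. In particular $\gamma_{2n}\le6\gamma_n$, and for $n\le m\le2n$ the ratios $\lambda_m/\lambda_n$ and $\gamma_m/\gamma_n$ lie in $[1,1+C(m-n)/n]$.
\item[(b)] $h_n-h_{n+1}=\rho_n/\gamma_n$, that is, $h_{n+1}/h_n=1-\rho_n/n$.
\item[(c)] $\omega_{n+1}-\omega_n\le\beta n$, $\ \omega_n\le\beta n^2$, and $\omega_n\gamma_n\le2\beta n^2\lambda_n$.
\item[(d)] $\int\min(n,1/p)\Lambda(dp)\le C/h_n$, and $\omega_m\le C(m/n)^3\omega_n$ for $m\ge n\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathsf m_i=\int(1-p)^i\Lambda(dp)$. This sequence is nonincreasing and varies by at most $\beta$. We have $\lambda_1=\gamma_1=0$, and considering the events that involve level $n+1$ gives
\[\lambda_{n+1}-\lambda_n=n\,\mathsf m_{n-1},\qquad \gamma_{n+1}-\gamma_n=\mathsf m_0+\dots+\mathsf m_{n-1}.\]
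Both increments, divided by $n$, are nonincreasing, and the second exceeds the first by an amount in $[0,\beta n]$. This gives (a) and the first two bounds of (c). By induction $n\gamma_{n+1}-(n+1)\gamma_n=\lambda_{n+1}$, which is (b).

Let $B$ be binomial with parameters $n,p$. Since $(B-2)_+^2\le B(B-1)$, the Cauchy--Schwarz inequality gives $\omega_n^2\le\lambda_n\sum_j(n-j-1)^2q_{n,j}\le\beta n^2\lambda_n$. Adding $\omega_n\lambda_n\le\beta n^2\lambda_n$ completes (c). Finally, for $l=1,2$ and $n>l$, the mean of $(B-l)_+$ is within constant factors of $\min(np,(np)^{l+1})$. This gives (d).
\end{proof}

Let $\M_j=\{1\le\Delta_j\le j\}$ be the set of events causing a \emph{moderate} jump from level $j$. For $y>0$ let
\[\eta(y)=\int_{(0,1)}\min\big(1,(y(1-p))^{-2}\big)\Lambda(dp).\]
The function $\eta$ is at most $\beta$, decreases to $0$, and satisfies $\eta(y)\le4\eta(2y)$.

\begin{lem}\label{lem:jumps}
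Let $j\ge2$, $\Delta=\Delta_j$ and $\bar\Delta=\Delta\wedge j$.
\begin{itemize}
\item[(a)] $\int_{\M_j}\Delta\,d\mu=\gamma_j+O(\beta j)$, and $\int_{\M_j}(\Delta+jp)\,d\mu\le C\gamma_j$.
\item[(b)] $\int_{\M_j}(\Delta-1)(\Delta+jp)\,d\mu\le C\beta j^2$.
\item[(c)] $\mu(F(j)>(y\vee2)j)\le C\eta(y)$ for $y>0$. In particular $\mu(\Delta>j)\le C\beta$.
\item[(d)] $\int\min(\bar\Delta,k\bar\Delta^2/j)\,d\mu\le Cj/h_k$ for $2\le k\le j$.
\item[(e)] $\int_{\M_j}(\Phi(F(j))-\Phi(j))\,d\mu=1+O(\beta h_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Binary events move the line by one level at rate $\Lambda(\{0\})\binom j2$, which is also their contribution to $\gamma_j$.

Under $P_p$ we have $\Delta=(X-1)_+$, where $X$ is the number of elements of $J$ below the $(j-1)$th element of $\N\setminus J$. The variable $X$ is negative binomial, and $\Delta^2\le X(X-1)$. Let $g(p)=jp-1+(1-p)^j\le jp$ be the mean of $j-b(j)$. Then
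\[E_p\Delta=\frac{g(p)}{1-p},\qquad E_p\Delta^2\le\Big(\frac{jp}{1-p}\Big)^2 .\]
Use these formulas for $p\le1/2$, and the bounds $\bar\Delta\le j$ and $g(p)\le j$ for $p>1/2$. For all $p$ we get
\[E_p[\Delta;\Delta\le j]=g(p)+O(jp^2),\qquad E_p\bar\Delta^2\le4j^2p^2,\qquad P_p(\Delta\ge1)\le E_p\bar\Delta\le2jp .\]
Integrate against $p^{-2}\Lambda(dp)$. With Lemma \ref{lem:rates}(d) and $\beta j\le2\gamma_j$, this gives (a), (b) and (d). In (c) we have $\Delta>yj/2$ and $\Delta>j$, and the claim follows from Markov's inequality for $\Delta^2$, again splitting at $p=1/2$. Finally, on $\M_j$,
\[\gamma_j\big(\Phi(F(j))-\Phi(j)\big)=\Delta+O(\Delta(\Delta-1)/j),\]
so (e) follows from (a) and (b).
\end{proof}

\section{An almost harmonic function}\label{sec:harm}

{\bf Some definitions.} A \emph{weight} is a bounded nonnegative sequence $\theta=(\theta_j)_{j\ge1}$ with $\theta_1=0$. Put
\[u_j=\frac{\gamma_j}{\gamma_j+\theta_j},\qquad f_N(\theta)=\prod_{j=2}^Nu_j,\qquad f=f_\infty,\qquad a_j=f_{j-1}-f_j=\frac{\theta_jf_j}{\gamma_j}.\]
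Note that $a_j\ge0$ and $\sum_ja_j\le1$. We let the weight evolve with the population by setting $\theta^t_n=\theta_{\hA^n_t}$. Thus $\theta^t$ equals $\theta_j$ on the levels from $L^j_t$ to $L^{j+1}_t-1$. An event replaces the current weight by its composition with $b$, so the generator is
\[\G f(\theta)=\int\big(f(\theta\circ b)-f(\theta)\big)\,d\mu .\]
If $\theta$ is constant from $m$ on, the integrand vanishes outside $\{b(m)<m\}$, a set of finite measure. Since $a_j\le\theta_j/\gamma_j$,
\begin{equation}\label{eq:occ}
\E\int_0^\infty a_j(\theta^t)\,dt\le\frac1{\gamma_j}\sum_i\theta_iG_j(i).
\end{equation}
Finally, for $2\le j<n$ let
\[e_{j,n}=1-\frac{n\gamma_j}{(j-1)\gamma_n}=\frac{\gamma_j(h_j-h_n)-1}{j-1}\in[-1,1].\]
In the binary case only $n=j+1$ matters, and $e_{j,j+1}=0$.

\begin{lem}\label{lem:id}
Let $R^N_n=\prod_{i=n}^N\gamma_i/(\gamma_i+\theta_{b(i)})$. For every weight and every finite $N$,
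\[\G f_N(\theta)=\sum_{j=2}^Na_j\,\mu(F(j)>N)+\sum_{2\le j<n\le N}a_j\,e_{j,n}\int_{F(j)=n}R^N_n\,d\mu .\]
\end{lem}

\begin{proof}
Let $W_n=f_{b(n)}(\theta)R^N_{n+1}$. Then $W_1=f_N(\theta\circ b)$, and $W_N-f_N(\theta)=\sum_{j=2}^Na_j1_{\{b(N)<j\}}$, whose integral is the first sum. If $b(n)=j\ge2$, then $R^N_{n+1}=(1+\theta_j/\gamma_n)R^N_n$, and so
\[W_{n-1}-W_n=a_jR^N_n\Big(1_{\{F(j)=n\}}-\frac{\gamma_j}{\gamma_n}\Big).\]
The difference $W_{n-1}-W_n$ is zero if $b(n)\in\{1,n\}$. For $2\le j<n$, integrate it over $\{b(n)=j\}$ using \eqref{eq:exch}, and sum over $j$ and $n$.
\end{proof}

A first consequence is useful when multiple mergers are rare.

\begin{prop}\label{prop:finite}
For $2\le k\le N<\infty$ and $\theta_k,\dots,\theta_N\ge0$,
\[\bigg|\E\exp\Big(-\sum_{j=k}^N\theta_jS^N_j\Big)-\prod_{j=k}^N\frac{\gamma_j}{\gamma_j+\theta_j}\bigg|\le C\Big(1+\log\frac Nk\Big)\frac{\omega_N}{\gamma_k}\sum_{j=k}^N\frac{\theta_j}{\lambda_j}.\]
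\end{prop}

\begin{proof}
Extend $\theta$ by $0$. The restriction of $\theta^t$ to $[N]$ is a finite Markov chain absorbed at $0$, and $\int_0^\infty\theta^t_N\,dt=\sum_j\theta_jS^N_j$. By the Feynman--Kac formula, the left side is at most $\E\int_0^\infty|\G f_N(\theta^t)-\theta^t_Nf_N(\theta^t)|\,dt$.

For any weight, $\theta_Nf_N=\gamma_Na_N$ and $\gamma_N=\sum_{j=2}^N\mu(F(j)>N)$. Lemma \ref{lem:id} and \eqref{eq:exch} give
\[|\G f_N-\theta_Nf_N|\le\sum_{j=2}^{N-1}(a_j+a_N)\mu(F(j)>N)+\sum_{2\le j<n\le N}a_jq_{n,j}\Big|\frac{j-1}n-\frac{\gamma_j}{\gamma_n}\Big| .\]
The masses in the first sum add up to $\omega_N$. By Lemma \ref{lem:rates}(a,b), the last absolute value equals $\omega_n/(n\gamma_n)$ if $j=n-1$, and is at most $C(n-j-1)/n$ otherwise. Its sum over $j$ against $q_{n,j}$ is therefore at most $C\omega_n/n$. By \eqref{eq:occ}, the expected time integral of $a_j$ is $0$ for $j<k$, and at most $\gamma_k^{-1}\sum_i\theta_i/\lambda_i$ for $j\ge k$. Summing over $k<n\le N$ gives the result.
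\end{proof}

In general the $e_{j,n}$ are not small enough for this argument, but they cancel on average. Put
\[\kappa_j=\int_{\Delta_j\ge1}e_{j,F(j)}\,d\mu,\qquad \eps_j=\beta\rho_j+\int_{\Delta_j>j}\Big(1-\frac{h_{F(j)}}{h_j}\Big)d\mu .\]
By Lemma \ref{lem:jumps}(c), $\eps_j\le C\beta$. The next proposition is the key estimate.

\begin{prop}\label{prop:key}
We have $|\kappa_j|\le C\eps_j$ for all $j\ge2$. For every finitely supported weight,
\[|\G f(\theta)|\le C\sum_ja_j\eps_j\le C\beta .\]
\end{prop}

\begin{proof}
Fix $j$ and write $e=e_{j,F(j)}$ and $\Delta=\Delta_j$.

\smallskip
\emph{Step 1: large jumps.} We have $|e|\le2/j+2(1-h_{F(j)}/h_j)$. Lemma \ref{lem:jumps}(c) and $\rho_j\ge1/j$ give
\begin{equation}\label{eq:large}
\int_{\Delta>j}|e|\,d\mu\le C\eps_j .
\end{equation}

\emph{Step 2: moderate jumps.} By Lemma \ref{lem:rates}(a,b), $\gamma_j(h_i-h_{i+1})=\rho_j(1+O((i-j)/j))$ for $j\le i\le2j$. Hence on $\M_j$,
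\begin{equation}\label{eq:taylor}
(j-1)e=\rho_j\Delta-1+O\big(\rho_j\Delta(\Delta-1)/j\big).
\end{equation}
Since $\mu(\M_j)=\lambda_j+O(\beta)$, Lemma \ref{lem:jumps}(a,b) gives
\[(j-1)\int_{\M_j}e\,d\mu=\rho_j\gamma_j-\lambda_j+O(\beta j\rho_j).\]
By Lemma \ref{lem:rates}(a,c),
\[\gamma_{j+1}(\rho_j\gamma_j-\lambda_j)=\omega_j(\lambda_{j+1}-\lambda_j)-\lambda_j(\omega_{j+1}-\omega_j)=O(\beta j\lambda_j).\]
So $\int_{\M_j}e\,d\mu=O(\beta\rho_j)$. With \eqref{eq:large}, this proves $|\kappa_j|\le C\eps_j$.

Equation \eqref{eq:taylor} also gives $(j-1)|e|\le1-\rho_j+C\rho_j(\Delta-1)$ on $\M_j$. By Lemma \ref{lem:rates}(c), $(1-\rho_j)\gamma_j\le\omega_{j+1}\le C\beta j^2\rho_j$. Lemma \ref{lem:jumps}(a,b) then yields
\begin{equation}\label{eq:second}
\int_{\M_j}|e|\Big(\frac\Delta j+p\Big)d\mu\le\frac C{j^2}\big((1-\rho_j)\gamma_j+\beta j^2\rho_j\big)\le C\beta\rho_j .
\end{equation}

\emph{Step 3: the upper levels.} Let $N\to\infty$ in Lemma \ref{lem:id}. Only finitely many $a_j$ are nonzero, so by dominated convergence
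\begin{equation}\label{eq:Gf}
\G f(\theta)=\sum_ja_j\int_{\Delta_j\ge1}e_{j,F(j)}\,U'_j\,d\mu,
\end{equation}
where
\[U'_j=\prod_{i\ge j}u'_i,\qquad u'_i=\prod_{l=F(i)}^{F(i+1)-1}\frac{\gamma_l}{\gamma_l+\theta_i}.\]
We compare $U'_j$ with the constant $U_j=\prod_{i\ge j}u_i$. The first factor of $u'_i$ differs from $u_i$ by at most $(1-u_i)(1-\gamma_i/\gamma_{F(i)})\le C(1-u_i)\Delta_i/i$. Each of the other $\Delta_{i+1}-\Delta_i$ factors lies in $[u_i,1]$. By telescoping,
\[|U'_j-U_j|\le\sum_{i\ge j}\Big[(1-u_i)\prod_{j\le l<i}u_l\Big]\Big(\frac{C\Delta_i}i+\Delta_{i+1}-\Delta_i\Big).\]
The square brackets add up to at most $1$, whatever $\theta$ is.

Condition on $p$ and on $F(j)=n>j$. The increments $\Delta_{i+1}-\Delta_i$, $i\ge j$, are then geometric with mean $p/(1-p)$, and they vanish if $p=0$. So $\Delta_i/i$ has conditional mean at most $\Delta_j/j+p/(1-p)$. Since $|U_j'-U_j|\le1$, the conditional mean of $|U'_j-U_j|$ is at most $C\min(1,\Delta_j/j+p)$. By \eqref{eq:large} and \eqref{eq:second}, the integral in \eqref{eq:Gf} is $\kappa_jU_j+O(\eps_j)=O(\eps_j)$.
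\end{proof}

\section{Proof of Theorem \ref{teo:main} and Corollary \ref{cor:main}}\label{sec:proof1}

In this section $t_k:=\sum_{j\ge k}1/\gamma_j$ is finite. Note that $h_k\le6t_k$. As in \cite{Sch}, the function $n\mapsto\sum_{i=2}^n1/\gamma_{i\vee k}$ decreases along $A^N$ at mean rate at least $1$ while $A^N\ge k$. Hence
\begin{equation}\label{eq:mean}
\E\hT^k=\lim_N\sum_{j\ge k}G_N(j)\le h_k+t_k\le7t_k .
\end{equation}
Once a fixation line has reached infinity, $\theta^t$ may no longer be finitely supported. We first extend Proposition \ref{prop:key} to this situation.

\begin{lem}\label{lem:const}
If the weight $\theta$ is eventually equal to a constant $\theta_\infty$, then $|\G f(\theta)-\theta_\infty f(\theta)|\le C\beta$.
\end{lem}

\begin{proof}
Let $\theta^{(m)}_j=\theta_j1_{\{j<m\}}$ and $\chi(n)=\prod_{i\ge n}(1+\theta_\infty/\gamma_i)$, which decreases to $1$. For large $m$ we have $f(\theta^{(m)})=f(\theta)\chi(m)$ and $f(\theta^{(m)}\circ b)=f(\theta\circ b)\chi(F(m))$. Therefore
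\[\G f(\theta^{(m)})=\int\big(f(\theta\circ b)-f(\theta)\big)\chi(F(m))\,d\mu-f(\theta)\int\big(\chi(m)-\chi(F(m))\big)d\mu .\]
The left side is $O(\beta)$. As $m\to\infty$, the first integral tends to $\G f(\theta)$. Since $\chi(n)-\chi(n+1)=\theta_\infty\chi(n+1)/\gamma_n$, the second integral is
\[(1+o(1))\,\theta_\infty\int\big(\Phi(F(m))-\Phi(m)\big)d\mu=(1+o(1))\,\theta_\infty\big(1+O(\beta t_m)\big),\]
by Lemma \ref{lem:jumps}(c,e). It tends to $\theta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By monotone convergence we may assume that $\theta$ is a weight supported in $\{k,\dots,m-1\}$. Each $\theta^t$ is eventually constant, and we set
\[Z_t=\exp\Big(-\int_0^t\theta^s_\infty\,ds\Big)f(\theta^t)\in[0,1].\]
Then $Z_0=f(\theta)$ and $Z_{\hT^k}=\exp(-\sum_j\theta_jS_j)$.

Let $\tau_{m+1}=0$ and $\tau_i=\hT^i$ for $k\le i\le m$. During $[\tau_{i+1},\tau_i)$, the weight $\theta^t$ is a function of the finite levels $L^k_t,\dots,L^i_t$. Before $\hT^{N,i}$ it jumps at rate at most $\lambda_N$. Dynkin's formula and Lemma \ref{lem:const} give
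\begin{equation}\label{eq:dynkin}
\big|\E Z_{\tau_{i+1}\vee\hT^{N,i}}-\E Z_{\tau_{i+1}}\big|\le C\beta\,\E(\tau_i-\tau_{i+1}).
\end{equation}

The jumps of $L^i$ are finite, so $\hT^{N,i}<\tau_i$ for all $N$, and $\tau_i$ is predictable. For each $n$, the events that affect the first $n$ levels form a Poisson process, so almost surely none of them occurs at $\tau_i$. Thus $\theta^t\to\theta^{\tau_i}$ pointwise and boundedly as $t\uparrow\tau_i$, even if several lines reach infinity at $\tau_i$. Since $\sum_j1/\gamma_j<\infty$, it follows that $Z$ is left-continuous at $\tau_i$.

Let $N\to\infty$ in \eqref{eq:dynkin} and sum over $i$. We obtain $|\E Z_{\hT^k}-Z_0|\le C\beta\,\E\hT^k$, and \eqref{eq:mean} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), take $\theta_{k+i}=z_i\gamma_k$ in \eqref{eq:main} and note that $\gamma_{k+i}/\gamma_k\to1$.

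For (2), letting a single $\theta_m$ tend to infinity in \eqref{eq:main} gives $\P(S_m=0)\le C\beta t_m$. Now fix $k$. At time $\hT^{N,k}$, the line $L^k$ is at a finite level $m>N$, and $L^{k+1}\ge m+1$. By monotonicity of the lines and the strong Markov property,
\[\P(S_k=0)\le\sup_{m>N}\P(S_m=0)\le C\beta t_{N+1}.\]
Let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{teo:finite}}\label{sec:proof2}

In the first two subsections we assume that
\begin{equation}\label{eq:H}
h_n\to0\quad\text{and the series in \eqref{eq:crit} converges.}
\end{equation}
Put $H_l=h_{2^l}$ and $\eta_l=\eta(2^l)$. Since $H_l\le2\sum_{2^{l-1}<n\le2^l}1/\gamma_n$, we have
\[\sum_{l\ge1}H_l\min\big(1,(2^l(1-p))^{-2}\big)\le2H_1+2\sum_{2\le n\le1/(1-p)}\frac1{\gamma_n}.\]
Integrating against $\Lambda$ gives
\begin{equation}\label{eq:dyadic}
\sum_{l\ge1}H_l\eta_l<\infty .
\end{equation}

\subsection{The accumulated error}
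Without CDI, the mean of $\hT^{N,k}$ is unbounded in $N$, so the bound $|\G f|\le C\beta$ is not enough. We use the finer bound of Proposition \ref{prop:key}.

\begin{lem}\label{lem:green}
Under \eqref{eq:H}, $\ \gamma_k\sum_{j\ge k}G_j(k)\eps_j/\gamma_j\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $2^s\le j<2^{s+1}$. Then
\[h_j-h_{F(j)}\le\sum_{l\ge0}(H_{s+l}-H_{s+l+1})1_{\{F(j)>2^{s+l}\}},\]
and $h_j\rho_j=j(h_j-h_{j+1})\le C(H_s-H_{s+1})$ by Lemma \ref{lem:rates}(a,b). Lemma \ref{lem:jumps}(c) gives
\[h_j\eps_j\le C\beta(H_s-H_{s+1})+C\sum_{l\ge0}(H_{s+l}-H_{s+l+1})\eta_l .\]
By \eqref{eq:dyadic} the right side is summable in $s$. Since $\eps_j/\gamma_j=h_j\eps_j/j$, the sequence
\[w_j=\sum_{i\ge j}\max\{\eps_l/\gamma_l:\ l\ge2,\ i/2\le l\le i\}\]
is finite and decreases to $0$. Let $v_j=w_j/\gamma_j$. By \eqref{eq:exch},
\[\gamma_j\Big(\lambda_jv_j-\sum_{n>j}v_nq_{n,j}\Big)=\kappa_jw_j+\int_{\Delta_j\ge1}(1-e_{j,F(j)})(w_j-w_{F(j)})\,d\mu .\]
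The integrand is nonnegative. On $\M_j$ we have $1-e_{j,F(j)}\ge1/6$ and $w_j-w_{F(j)}\ge\Delta_j\eps_j/\gamma_j$. By Lemma \ref{lem:jumps}(a) and Proposition \ref{prop:key}, the right side is at least $\eps_j(1/6-C\beta h_j-Cw_j)$, hence at least $\eps_j/7$ for large $j$.

Take $k$ large, multiply by $G_j(k)/\gamma_j$ and sum over $k\le j\le M$. Dropping the terms with $n>M$, we get
\[\frac17\sum_{j=k}^M\frac{G_j(k)\eps_j}{\gamma_j}\le\sum_{n=k}^Mv_n\Big(\lambda_nG_n(k)-\sum_{j<n}q_{n,j}G_j(k)\Big)=v_k,\]
because the bracket equals $1_{\{n=k\}}$. Let $M\to\infty$ and recall that $\gamma_kv_k=w_k\to0$.
\end{proof}

\subsection{Crossing level $N$}
We measure the distance from level $n$ to level $N+1$ by
\[x(n)=\gamma_k\big(\Phi(N+1)-\Phi(n)\big),\]
which is positive exactly when $n\le N$.

\begin{lem}\label{lem:cross}
Assume \eqref{eq:H}, and let $k,N\to\infty$ with $h_N/h_k\to0$.
\begin{itemize}
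\item[(a)] Fix $M>0$. Uniformly over $m\in[k,N]$ with $x(m)\le M$, we have $h_m/h_k\to0$, and $\gamma_k\hT^{N,m}-x(m)\to0$ in probability.
\item[(b)] Uniformly over $m\in[k,N]$, $\ x(L^m_{\hT^{N,m}})\to0$ in probability.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $m>N/2$, then $h_m\le6h_N$. Otherwise $M\ge x(m)\ge\gamma_km/\gamma_{2m}\ge kh_m/(6h_k)$. In both cases $\delta:=h_m/h_k\to0$.

Split the jumps of $\Phi(L^m)$ from a level $j\ge m$ into three classes. Each jump is at most $\Delta_j/\gamma_j$, and Lemma \ref{lem:jumps}(c,d,e) gives the following.
\begin{itemize}
\item Jumps with $\Delta_j>j$ occur at rate at most $C\beta$.
\item Jumps with $j/k<\Delta_j\le j$ have drift at most $Ch_j/h_k\le C\delta$.
\item Jumps with $\Delta_j\le j/k$ have drift $1+O(\beta h_j+h_j/h_k)$. Their variance per unit time is at most $C\gamma_j^{-2}(j/k)(j/h_k)\le C\delta^2/\gamma_k$.
\end{itemize}
Let $T=\hT^{N,m}\wedge((M+1)/\gamma_k)$. By the Markov and Doob inequalities,
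\[\zeta:=\sup_{t\le T}|x(m)-x(L^m_t)-\gamma_kt|\to0\quad\text{in probability.}\]
Since $x(L^m_t)>0$ for $t<T$, we have $\gamma_kT\le x(m)+\zeta$. So $T=\hT^{N,m}$ when $\zeta<1$, and then
\[0\ge x(L^m_T)\ge x(m)-\gamma_kT-\zeta\ge-2\zeta .\]
This proves (a), and also (b) for those $m$ with $x(m)\le M$.

(b) By the strong Markov property, it remains to show that $L^m$ visits $I=\{n:0<x(n)\le1\}$ with probability tending to $1$.

While $L^m$ is at a level $j\in[k,N]$, the process $\max(x(L^m),-1)$ decreases at mean rate at least $\gamma_k/2$, for $k$ large. For $j\le N/2$ this follows from Lemma \ref{lem:jumps}(e). For $j>N/2$, use the third class of jumps above, each of which lowers $x$ by at most $h_j/h_k\le1$. Hence the mean time that $L^m$ spends in $[n,N]$ is at most $2(x(n)+1)/\gamma_k$.

From level $j$, the line jumps above $N$ at rate $\sum_{n=2}^jq_{N,n-1}$. Exchanging the sums over $j$ and $n$ gives
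\[\P(L^m\text{ misses }I)\le4\sum_{n\ge2:\,x(n)>1}q_{N,n-1}\sum_{i=n}^N\frac1{\gamma_i}.\]

If $n>N/2$, the inner sum is at most $6(N-n+1)/\gamma_N$. Then $x(n)>1$ forces $N-n+1>\gamma_N/(6\gamma_k)>N/k$. As $N-b(N)\le\Delta_N\wedge N$, Lemma \ref{lem:jumps}(d) bounds the total of these terms by $Ch_N/h_k$, which tends to $0$.

Let $2^s\le N<2^{s+1}$. By Lemma \ref{lem:jumps}(c), the terms with $n\le N/2$ contribute at most
\[4\sum_{i=2}^N\frac{\mu\big(F(i\wedge\lfloor N/2\rfloor)>N\big)}{\gamma_i}\le C\sum_{i=2}^N\frac{\eta(N/i)}{\gamma_i}\le C\sum_{l=1}^sH_l\eta_{s-l}.\]
The last sum equals $\sum_{1\le l\le s/2}H_l\eta_{s-l}+\sum_{0\le l<s/2}H_{s-l}\eta_l$. For fixed $l$ these terms tend to $0$, and they are bounded by $H_l\eta_l$ and $H_{l+1}\eta_l$ respectively. By \eqref{eq:dyadic} and dominated convergence, the sum tends to $0$.
\end{proof}

\subsection{Proof that (ii) implies (i)}
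The first condition in \eqref{eq:crit} reads
\begin{equation}\label{eq:product}
\frac{\omega_K}{\gamma_K}\cdot\frac{h_N}{h_K}\to0 .
\end{equation}
Fix $z_0,\dots,z_{r-1}\ge0$. Let $\theta_{k+i}=z_i\gamma_k$ for $0\le i<r$, and $\theta_j=0$ otherwise. Then $f(\theta)\to\prod_i(1+z_i)^{-1}$. Passing to subsequences, we may assume that $h_N/h_k$ either stays bounded away from $0$ or tends to $0$.

\smallskip
\emph{Case 1: $h_N/h_k\ge c_0>0$.} Then $h_N/h_K\ge c_0$, so $\omega_K/\gamma_K\to0$ by \eqref{eq:product}. Fix an integer $M>1/c_0$. By Lemma \ref{lem:rates}(a,d), $\omega_n/\gamma_n\to0$ uniformly for $K/M\le n\le MK$. By Lemma \ref{lem:rates}(b), both $h_{MK}/h_K$ and $h_K/h_{\lceil K/M\rceil}$ then tend to $1/M<c_0$. This forces $K/M\le k\le N\le MK$ for large $N$. Hence $N/k$ is bounded, $\omega_N/\gamma_k\to0$ and $\lambda_k/\gamma_k\to1$. Proposition \ref{prop:finite} gives the convergence of the Laplace transforms.

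\smallskip
\emph{Case 2: $h_N/h_k\to0$.} Now \eqref{eq:H} holds and $N/k\to\infty$. Put
\[\sigma=\hT^{N,k+r},\qquad n_i=L^{k+i}_\sigma,\qquad D_i=x(n_i)-x(n_{i+1}),\qquad D=\sum_{i<r}D_i .\]
Up to and including time $\sigma$, the weight $\theta^t$ is finitely supported. Dynkin's formula, Proposition \ref{prop:key}, \eqref{eq:occ} and Lemma \ref{lem:green} give $\E f(\theta^\sigma)-f(\theta)\to0$. Explicitly,
\begin{equation}\label{eq:lag}
\E\prod_{i<r}\ \prod_{n=n_i}^{n_{i+1}-1}\Big(1+\frac{z_i\gamma_k}{\gamma_n}\Big)^{-1}\longrightarrow\prod_{i<r}\frac1{1+z_i}.
\end{equation}
Taking all $z_i$ equal to $z\le1$, we get $\liminf\E e^{-zD/2}\ge(1+z)^{-r}$. Letting $z\to0$ shows that $D$ is tight.

Since $x(n_0)\le D$, Lemma \ref{lem:cross}(a) shows that $\gamma_k/\gamma_{n_0}\le h_{n_0}/h_k\to0$ in probability. So the double product in \eqref{eq:lag} differs from $\exp(-\sum_iz_iD_i)$ by a term that tends to $0$ in probability. Hence $(D_i)_{i<r}$ converges in law to $r$ independent standard exponential variables.

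Finally, for $0\le i\le r$,
\[\gamma_k(\hT^{N,k+i}-\sigma)-x(n_i)\to0\quad\text{in probability.}\]
On $\{n_i\le N\}$, this follows from Lemma \ref{lem:cross}(a), the strong Markov property at $\sigma$, and $x(n_i)\le D$. On $\{n_i>N\}$, we have $\hT^{N,k+i}=\sigma$ and $x(n_r)\le x(n_i)\le0$, and Lemma \ref{lem:cross}(b) applies. Taking differences gives $\gamma_kS^N_{k+i}-D_i\to0$ in probability, which proves (i).

\subsection{Proof that (i) implies (ii)}
We only use the case $r=1$. It gives $\liminf\gamma_kG_N(k)\ge1$ along every sequence $k\to\infty$ with $k\le K$. By a diagonal argument,
\[\liminf_{n\to\infty}\ \liminf_{N\to\infty}\ \gamma_nG_N(n)\ge1 .\]
We now compute a flux, as is done for invariant measures in \cite{KSW}. For $2\le m\le N$, the process $A^N$ leaves $\{m,m+1,\dots\}$ exactly once, so $\sum_{n\ge m}G_N(n)\mu(b(n)<m)=1$. By Fatou's lemma,
\begin{equation}\label{eq:flux}
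\limsup_{m\to\infty}\sum_{n\ge m}\frac{\mu(b(n)<m)}{\gamma_n}\le1 .
\end{equation}
Since $\mu(b(n)<m)\ge q_{n,1}\ge\frac13\Lambda([1-1/n,1))$, the series in \eqref{eq:crit} converges.

Next we show that $h_n\to0$. Otherwise $\Lambda(\{0\})=0$ and $\gamma_n/n$ increases to $\ell=\int p^{-1}\Lambda(dp)<\infty$. The sum in \eqref{eq:flux} is then at least $\ell^{-1}\int\log(F(m)/m)\,d\mu$. Under $P_p$, $F(m)/m\to1/(1-p)$ almost surely. By Fatou's lemma, the lower limit of the sum is at least
\[\frac1\ell\int|\log(1-p)|\,p^{-2}\Lambda(dp)>1,\]
which contradicts \eqref{eq:flux}.

It remains to prove \eqref{eq:product}. Suppose that $\omega_Kh_N/K\ge c_0>0$ along a subsequence. Then also $h_N\ge c_0h_K$. By (i),
\begin{equation}\label{eq:skip}
\max_{K/4<k\le K}\P(S^N_k=0)\to0 .
\end{equation}
We contradict this by showing that a positive fraction of these values is skipped on average. We work in the population model of Section \ref{sec:binary}. Let $s_t$ be the number of alleles with a single carrier, and let $\mathcal T=\{t:K/2<\hA^N_t\le K\}$. The mean length of $\mathcal T$ is the mean time that $A^N$ spends in $(K/2,K]$, so it is at most $K/\gamma_{\lceil K/2\rceil}\le6h_K$. Let $\delta=c_0/100$, and let $\tau$ be the mean length of $\{t\in\mathcal T:s_t\ge\delta K\}$.

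A given individual is replaced at rate $\gamma_N/N=1/h_N$. An allele with several carriers can only be lost in an event involving two given carriers, and such events occur at rate $\lambda_2$. So on $\mathcal T$, the process $\hA^N$ jumps at rate at most $s_t/h_N+K\lambda_2$. By \eqref{eq:skip}, its mean number of jumps from states in $(K/2,K]$ is eventually at least $K/3$. Therefore
\[\frac K3\le6h_K\Big(\frac{\delta K}{h_N}+K\lambda_2\Big)+\frac{K\tau}{h_N}.\]
Since $h_K\to0$, this gives $\tau\ge h_N/4$ for large $N$.

For large $K$, a jump of size $y$ from a state in $(K/2,K]$ skips at least $(y-1)/5$ values in $(K/4,K]$. If $B$ of the single carriers take part in the event, then $y\ge B-1$. The quantity $(B-2)_+$ accumulates at mean rate $\omega_{s_t}$. By Lemma \ref{lem:rates}(d), the mean number of skipped values in $(K/4,K]$ is thus at least
\[\tfrac15\,\omega_{\lceil\delta K\rceil}\,\tau\ge c\,\delta^3\omega_Kh_N\ge c\,\delta^3c_0K .\]
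This contradicts \eqref{eq:skip}, and the proof of Theorem \ref{teo:finite} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ALS} G.~Achaz, A.~Lambert and E.~Schertzer. The sequential loss of allelic diversity. \emph{Adv. Appl. Probab.} 50A (2018). arXiv:1801.00683.

\bibitem{BBL} J.~Berestycki, N.~Berestycki and V.~Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{BGHP} A.~Blancas, A.~Gonz\'alez Casanova, S.~Hummel and S.~Palau. Fixation and stationary times for the $\Lambda$-Wright--Fisher process. arXiv:2308.09218.

\bibitem{CMV} C.~Coron, S.~M\'el\'eard and D.~Villemonais. Perpetual integrals convergence and extinctions in population dynamics. arXiv:1704.08199.

\bibitem{DiK} C.~S. Diehl and G.~Kersting. Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen--Sznitman coalescent. arXiv:1804.00961.

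\bibitem{DK} P.~Donnelly and T.~G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27 (1999), 166--205.

\bibitem{H} O.~H\'enard. The fixation line in the $\Lambda$-coalescent. \emph{Ann. Appl. Probab.} 25 (2015), 3007--3032.

\bibitem{KSW} G.~Kersting, J.~Schweinsberg and A.~Wakolbinger. The size of the last merger and time reversal in $\Lambda$-coalescents. arXiv:1701.00549.

\bibitem{L} C.~Labb\'e. From flows of $\Lambda$-Fleming--Viot processes to lookdown processes via flows of partitions. \emph{Electron. J. Probab.} 19 (2014), no.~55.

\bibitem{PW} P.~Pfaffelhuber and A.~Wakolbinger. The process of most recent common ancestors in an evolving coalescent. \emph{Stochastic Process. Appl.} 116 (2006), 1836--1859.

\bibitem{P} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{Sag} S.~Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999), 1116--1125.

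\bibitem{Sch} J.~Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Commun. Probab.} 5 (2000), 1--11.

\end{thebibliography}

\end{document}
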